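\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sgn}

\title[A Positivity Method for Quantitative Runge Approximation]{On a Positivity Method for Quantitative Unique Continuation and Runge Approximation for Some Nonlocal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative Runge approximation theorem of Garc\'ia-Ferrero and R\"uland for the operator $\sum_{j=1}^n(-\p_{x_j}^2)^s+q$ on a cube. The data are tested against the image of the unknown function under an inversion centred in the measurement set. This produces a sum of squares of moments which bounds the Fourier transform directly, so that no propagation of smallness is needed. The argument covers all $s\in(0,1)$, and it also yields their stability estimates for the Hilbert transform and the one-dimensional fractional Laplacian. For $n\geq 2$ the approximation theorem needs a geometric condition on the control set, which is missing from the original statement. We supply one that is necessary and sufficient for Lipschitz control sets.
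\end{abstract}

\maketitle
\tableofcontents
\addtocontents{toc}{\setcounter{tocdepth}{1}}

\section{Introduction}

This article is concerned with the cost of approximating a given function by solutions of a nonlocal equation, and with the logarithmic stability estimates which are dual to this question. The setting is as follows. Let $\Omega=(-1,1)^n$, $\Omega_e=\R^n\setminus\overline\Omega$, $s\in(0,1)$ and $q\in L^\infty(\Omega)$, and put
\begin{align*}
\tilde L_s:=\sum_{j=1}^n(-\p_{x_j}^2)^s,\qquad L_s:=\tilde L_s+q.
\end{align*}
Suppose that zero is not a Dirichlet eigenvalue of $L_s$ in $\Omega$. For $f\in C_c^\infty(\Omega_e)$ let $P_qf$ be the solution of $L_su=0$ in $\Omega$, $u=f$ in $\Omega_e$. Given $v$ and an open set $W\subset\Omega_e$, one asks how large $f\in C_c^\infty(W)$ has to be for $P_qf$ to be $\epsilon$-close to $v$ in $\Omega$.

Qualitative approximation results of this kind go back to \cite{DSV17,DSV19,GSU20}. For the fractional Laplacian the cost was estimated in \cite{RS20} by means of Carleman inequalities. For $L_s$ with $s\in[\frac12,1)$, an exponential bound is the content of \cite[Theorem 1.1]{GFR20}. The proof there combines one-sided comparison operators, holomorphic extensions, boundary-bulk estimates, chains of three balls inequalities and Vishik--Eskin regularity theory. Our purpose is to give a proof which uses none of these.

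The statement first needs a correction. In \cite{GFR20} it is made for every bounded domain $W\subset\Omega_e$, and in this generality it is false for $n\geq2$, because $\tilde L_s$ only couples points on a common coordinate line. For instance, if $n=2$ and $W=(2,3)^2$, then $P_qf=f$ vanishes in $\Omega$ for all $f\in C_c^\infty(W)$. We therefore introduce the \emph{shadow} and the inner approximations of $W$,
\begin{align*}
S(W):=\{x\in\Omega:\ (x+\R e_j)\cap W\neq\emptyset\mbox{ for some }j\},\qquad
W_r:=\{x:\ x+[-r,r]^n\subset W\},
\end{align*}
and require that, for some $C_0,\kappa>0$,
\begin{align}\label{eq:geom}
|\Omega\setminus S(W_r)|\leq C_0r^\kappa\quad\mbox{for all }r>0.
\end{align}
This holds whenever
\begin{align}\label{eq:box}
W\supset(-1,1)^{n-1}\times J\quad\mbox{for some non-empty open interval }J,
\end{align}
and so for every non-empty $W$ if $n=1$.

\begin{thm}\label{thm:Runge}
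Let $s\in(0,1)$ and let $\Omega$, $q$ be as above. Let $W\subset\Omega_e$ be a bounded open set satisfying \eqref{eq:geom}. There are constants $C,\mu>0$, depending only on $n,s,q,W$, such that for every $v\in H^s_{\overline\Omega}$ and every $\epsilon>0$ some $f_\epsilon\in C_c^\infty(W)$ satisfies
\begin{align*}
\|P_qf_\epsilon-v\|_{L^2(\Omega)}\leq\epsilon\|v\|_{H^s(\R^n)},\qquad
\|f_\epsilon\|_{H^s(\R^n)}\leq Ce^{C\epsilon^{-\mu}}\|v\|_{L^2(\Omega)}.
\end{align*}
If \eqref{eq:box} holds, one may take $\mu=2/s$.
\end{thm}

The norm of the error is not specified in \cite[Theorem 1.1]{GFR20}; the proof there works with $L^2(\Omega)$. That proof starts by enlarging $W$ through analytic continuation of the data. This step is not available for $n\geq2$, since the data are in general analytic only along coordinate lines. The rest of that proof uses $2n$ boxes as in \eqref{eq:box}, one opposite each face of $\Omega$, so Theorem \ref{thm:Runge} contains the case which is actually treated. Moreover, for Lipschitz domains $W$ it covers every case in which the conclusion is true:

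\begin{thm}\label{thm:geom}
Let $W\subset\Omega_e$ be bounded and open.
\begin{itemize}
\item[(i)] If $S(W)$ is not dense in $\Omega$, then some $v\in C_c^\infty(\Omega)$ is not an $L^2(\Omega)$-limit of functions $P_qf$ with $f\in C_c^\infty(W)$.
\item[(ii)] If $S(W)$ is dense in $\Omega$ and $W$ is a Lipschitz domain, then \eqref{eq:geom} holds with $\kappa=1$.
\end{itemize}
\end{thm}

For irregular $W$ even $S(W)=\Omega$ is not sufficient, see Remark \ref{rmk:cusp}, and we do not claim that \eqref{eq:geom} is the weakest possible condition in that case. Related geometric restrictions were found in \cite{CGFR22} for kernels supported in open cones.

\subsection{Stability by exploiting positivity under an inversion}

Suppose that $g$ is supported in $\{|y|>1\}\subset\R$ and that $T_ag(x)=\int g(y)|x-y|^{-a}dy$ is measured on $(-1,1)$. The inverted function $G(z)=|z|^{a-2}g(1/z)$ is supported in the measurement set and can be used as a test function. If $m_k$ are its moments, then for $a\geq1$
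\begin{align*}
\int T_ag\,\overline G\,dx\geq\sum_{k\geq0}|m_k|^2,
\qquad
|\hat G(\xi)|\leq e^{|\xi|}\sup_k|m_k|.
\end{align*}
Thus the data control the low frequencies of $G$, and an a priori bound controls the high ones. This is the whole mechanism. It also gives the other three theorems proved in \cite{GFR20} and announced in its introduction. The first concerns the Hilbert transform $H$, for which estimates of this type were first obtained in \cite{APS16,Rue19}.

\begin{thm}[Theorem 1.2 in \cite{GFR20}]\label{thm:Hilbert}
Let $I,J\subset\R$ be non-empty bounded open sets with disjoint closures. There is $C>0$ such that all non-zero $f\in C_c^\infty(I)$ satisfy
\begin{align*}
\|f\|_{L^2(I)}\leq C\exp\Big(C\frac{\|f\|_{H^1(I)}}{\|f\|_{L^2(I)}}\Big)\|Hf\|_{L^2(J)}.
\end{align*}
\end{thm}

\begin{thm}\label{thm:frac}
Let $s\in[\frac12,1)$, let $I,J$ be as in Theorem \ref{thm:Hilbert} and let $Q\subset\R^{n-1}$ be bounded and open. Put $\mathcal I=Q\times I$, $\mathcal J=Q\times J$, and let $P$ be an operator with $Pg=(-\p_{x_n}^2)^sg$ on $\mathcal J$ for all $g\in C_c^\infty(\mathcal I)$. There is $C>0$ such that all non-zero $g\in C_c^\infty(\mathcal I)$ satisfy
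\begin{align*}
\|g\|_{H^{2s}(\mathcal I)}\leq C\exp\Big(C\frac{\|g\|_{H^{2s}(\mathcal I)}}{\|g\|_{L^2(\mathcal I)}}\Big)\|Pg\|_{H^{-s}(\mathcal J)}.
\end{align*}
\end{thm}

One may take for $P$ the sum of $(-\p_{x_n}^2)^s$, a local operator and an operator acting in $x_1,\dots,x_{n-1}$ only. Hence Theorem \ref{thm:frac} contains \cite[Theorems 1.6 and 1.7]{GFR20}, with the exponent $\mu=1$ and with data on only one side of $I$.

The ingredients of the method have earlier sources. Reducing uniqueness to the vanishing of moments by an inversion is an idea of Riesz \cite{R38}; see also \cite[Remark 4.2]{GSU20}, and \cite{K19,IM20,BS26,G26} for related elementary qualitative arguments. The positivity of Riesz kernels under inversions was established by Frank and Lieb \cite{FL10}, who used it for the sharp Hardy--Littlewood--Sobolev inequality. The closest argument is the moment method in \cite[Lemma 2.4 and Section 3.1]{GFR20} itself, which also pairs a power series with its own moments. There the inversion sends $I$ to a set which need not lie in $J$, the gap is bridged by quantitative analytic continuation, and the function is recovered through the stability of the Hausdorff moment problem \cite{T87}. We remove the first of these steps by centring the inversion in $J$, and we replace the second by the Taylor series of $\hat G$. The passage from stability to approximation by duality is standard, see \cite{RS20}.

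\subsection{Organisation of the remaining article}
Section \ref{sec:aux} contains two lemmas. They are combined in Section \ref{sec:ucp} into a stability estimate, from which Theorems \ref{thm:Hilbert} and \ref{thm:frac} follow. Theorem \ref{thm:Runge} is proved in Section \ref{sec:Runge}. Section \ref{sec:geom} is devoted to Theorem \ref{thm:geom} and is not needed for the other results.

\subsection{Notational conventions}
We write $x=(x',x_n)$; for $n=1$ the variable $x'$ and the sets $Q$ are omitted. We use $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$, the \emph{bilinear} pairing $\langle u,v\rangle=\int uv\,dx$ and the norms
\begin{align*}
\|u\|_{H^\sigma}^2=(2\pi)^{-n}\int_{\R^n}(1+|\xi|^2)^\sigma|\hat u|^2d\xi .
\end{align*}
Norms without a domain are taken over the whole space, and $q$ and elements of $L^2(\Omega)$ are extended by zero. For $U$ open, $H^\sigma(U)$ is the space of restrictions with the quotient norm. By the Hahn--Banach theorem,
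\begin{align}\label{eq:dualnorm}
\|u\|_{H^{-\sigma}(U)}=\sup\{|\langle u,\varphi\rangle|:\ \varphi\in C_c^\infty(U),\ \|\varphi\|_{H^\sigma}\leq1\}.
\end{align}
The space $H^s_{\overline\Omega}$ consists of the functions in $H^s(\R^n)$ supported in $\overline\Omega$. By dilation and mollification, $C_c^\infty(\Omega)$ is dense in it. Finally, for $g\in C_c^\infty(\R^n)$ and $x$ outside its support, we set
\begin{align*}
T_ag(x):=\int_\R\frac{g(x',y)}{|x_n-y|^a}\,dy .
\end{align*}
At such points $(-\p_{x_n}^2)^sg=-c_sT_{1+2s}g$ with a constant $c_s>0$, by the singular integral formula for the fractional Laplacian.

\section{Auxiliary Results}
\label{sec:aux}

\subsection{Positivity}
The following lemma is the core of the article.

\begin{lem}\label{lem:pos}
Let $a\geq1$ and $G\in C_c^\infty((-1,1))$. Then for all $\sigma,R>0$
\begin{align*}
\|G\|_{L^2}^2\leq e^{2R}E+R^{-2\sigma}\|G\|_{H^\sigma}^2,
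\qquad\mbox{where }\ E:=\int_{-1}^1\int_{-1}^1\frac{\overline{G(t)}\,G(z)}{(1-tz)^a}\,dz\,dt\geq0 .
\end{align*}
\end{lem}

\begin{proof}
Let $m_k=\int z^kG(z)dz$. We have $(1-tz)^{-a}=\sum_{k\geq0}\gamma_kt^kz^k$, uniformly for $t,z$ in the support of $G$, with $\gamma_k=\prod_{j=1}^k\frac{a+j-1}{j}\geq1$. Hence $E=\sum_k\gamma_k|m_k|^2$. In particular $|m_k|\leq E^{1/2}$ for all $k$, and so
\begin{align*}
|\hat G(\xi)|=\Big|\sum_{k\geq0}\frac{(-i\xi)^k}{k!}m_k\Big|\leq e^{|\xi|}E^{1/2}.
\end{align*}
In Plancherel's formula for $\|G\|_{L^2}^2$ the frequencies $|\xi|\leq R$ therefore contribute at most $e^{2R}E$. The others contribute at most $R^{-2\sigma}\|G\|_{H^\sigma}^2$.
\end{proof}

\subsection{The inversion}
A change of variables turns the kernel of $T_a$ into the kernel of Lemma \ref{lem:pos}.

\begin{lem}\label{lem:inv}
Let $a\in[1,3]$, $D\geq1$ and $g\in C_c^\infty(\R^{n-1}\times\{1<|y|<D\})$. The function $g^*(x',z):=|z|^{a-2}g(x',1/z)$ is smooth with compact support in $\{0<|z|<1\}$, and
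\begin{align}\label{eq:kernel}
T_ag(x',t)=\int_{-1}^1\frac{g^*(x',z)}{(1-tz)^a}\,dz\quad\mbox{for }|t|<1.
\end{align}
Moreover, for $\sigma\in[0,1]$ and an absolute constant $C$,
\begin{align}\label{eq:norms}
\|g\|_{L^2}\leq D^2\|g^*\|_{L^2},\qquad\|g^*\|_{H^\sigma}\leq CD^2\|g\|_{H^\sigma}.
\end{align}
\end{lem}

\begin{proof}
The substitution $y=1/z$ gives \eqref{eq:kernel}, since $|t-1/z|=(1-tz)/|z|$. It also gives $\|g^*\|_{L^2}=\||y|^{1-a}g\|_{L^2}$, and hence the first bound in \eqref{eq:norms}.

For the second, take $\zeta\in C_c^\infty(\{\frac12<|y|<2D\})$ with $\zeta=1$ on $\{1\leq|y|\leq D\}$ and $|\zeta|+|\zeta'|\leq C$. The map $u\mapsto u^*$ commutes with derivatives in $x'$, and $\p_z(u^*)=\big((a-2)yu-y^2\p_yu\big)^*$. Thus $u\mapsto(\zeta u)^*$ has norm at most $CD^2$ on $L^2(\R^n)$ and on $H^1(\R^n)$. By interpolation the same holds on $H^\sigma(\R^n)$.
\end{proof}

\section{Quantitative Unique Continuation through Positivity}
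\label{sec:ucp}

All our stability results are consequences of one estimate. Its dependence on $r$ matters only for control sets which do not satisfy \eqref{eq:box}.

\begin{prop}\label{prop:key}
Let $a\in[1,3]$, $\sigma\in(0,1]$, $x_0\in\R$ and $0<r\leq1\leq D$. Put
\begin{align*}
J_0=(x_0-r,x_0+r),\qquad I_0=\{y\in\R:\ r<|y-x_0|<D\},
\end{align*}
and let $Q\subset\R^{n-1}$ be open. Then for all $g\in C_c^\infty(Q\times I_0)$ and $R>0$, with an absolute constant $C$,
\begin{align*}
\|g\|_{L^2}\leq C\Big(\frac Dr\Big)^5\Big(e^{3R}\|T_ag\|_{H^{-\sigma}(Q\times J_0)}+R^{-\sigma}\|g\|_{H^\sigma}\Big).
\end{align*}
\end{prop}

\begin{proof}
First let $x_0=0$ and $r=1$, so that $G:=g^*\in C_c^\infty(Q\times J_0)$. We apply Lemma \ref{lem:pos} to $G(x',\cdot)$ and integrate in $x'$. By \eqref{eq:kernel} and \eqref{eq:dualnorm},
\begin{align*}
\|G\|_{L^2}^2&\leq e^{2R}\langle T_ag,\overline G\rangle+R^{-2\sigma}\|G\|_{H^\sigma}^2\\
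&\leq e^{2R}\|T_ag\|_{H^{-\sigma}(Q\times J_0)}\|G\|_{H^\sigma}+R^{-2\sigma}\|G\|_{H^\sigma}^2\\
&\leq e^{6R}\|T_ag\|_{H^{-\sigma}(Q\times J_0)}^2+2R^{-2\sigma}\|G\|_{H^\sigma}^2,
\end{align*}
where the last step uses Young's inequality and $R^\sigma\leq e^R$. Now \eqref{eq:norms} gives the claim with the constant $CD^4$.

In general we apply this to $g(x',x_0+r\,\cdot)$, with $D/r$ in place of $D$. Scaling back costs a factor $r^{a-1-\sigma}\leq D/r$ in the first term on the right and nothing in the second.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Hilbert} and \ref{thm:frac}]
Choose $x_0,r,D$ with $J_0\subset J$ and $I\subset I_0$. For $g\in C_c^\infty(\mathcal I)$ we have $\|g\|_{H^1}=\|g\|_{H^1(\mathcal I)}$. In Proposition \ref{prop:key} we take $\sigma=1$ and let $R$ be a large multiple of $\|g\|_{H^1}/\|g\|_{L^2}$. The last term is then absorbed, and
\begin{align}\label{eq:exp}
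\|g\|_{L^2}\leq C\exp\Big(C\frac{\|g\|_{H^1(\mathcal I)}}{\|g\|_{L^2}}\Big)\|T_ag\|_{H^{-1}(Q\times J_0)}.
\end{align}
Theorem \ref{thm:Hilbert} is the case $n=1$, $a=1$, $g(y)=\sign(x_0-y)f(y)$, for which $T_1g=\pi Hf$ on $J_0$.

For Theorem \ref{thm:frac} take $a=1+2s$ and let $F=\|g\|_{H^{2s}(\mathcal I)}/\|g\|_{L^2}$. Since $2s\geq1\geq s$, \eqref{eq:exp} yields $\|g\|_{L^2}\leq Ce^{CF}\|Pg\|_{H^{-s}(\mathcal J)}$. It remains to multiply by $F\leq e^F$.
\end{proof}

\section{An Application: Quantitative Runge Approximation}
\label{sec:Runge}

We begin with the forward problem. By the Lax--Milgram lemma, $\tilde L_s+1$ is an isomorphism from $H^s_{\overline\Omega}$ onto $H^{-s}(\Omega)$, and multiplication by $q-1$ is compact between these spaces. As zero is not an eigenvalue, $L_s$ is an isomorphism as well. In particular $P_q$ is well defined, and for $h\in L^2(\Omega)$ there is a unique $w$ with
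\begin{align}\label{eq:dual}
w\in H^s_{\overline\Omega},\qquad L_sw=h\mbox{ in }\Omega,\qquad\|w\|_{H^s}\leq C\|h\|_{L^2}.
\end{align}
If $f\in C_c^\infty(W)$, then $u=P_qf-f\in H^s_{\overline\Omega}$ solves $L_su=-\tilde L_sf$ in $\Omega$. Since $L_s$ is symmetric for the bilinear pairing,
\begin{align}\label{eq:adjoint}
\langle h,P_qf\rangle=\langle L_sw,u\rangle=\langle w,L_su\rangle=-\langle\tilde L_sw,f\rangle .
\end{align}
So we have to control $w$ by $\tilde L_sw|_W$.

\begin{prop}\label{prop:ucp}
Let $W$ be as in Theorem \ref{thm:Runge}. There are $C,\nu>0$ such that for all $w\in H^s_{\overline\Omega}$ and $\eta\in(0,1)$
\begin{align*}
\|w\|_{L^2}\leq\eta\|w\|_{H^s}+Ce^{C\eta^{-\nu}}\|\tilde L_sw\|_{H^{-s}(W)}.
\end{align*}
If \eqref{eq:box} holds, one may take $\nu=1/s$.
\end{prop}

\begin{proof}
By density we may assume that $w\in C_c^\infty(\Omega)$. If $|x_n|\geq1$, the lines through $x$ in the directions $e_1,\dots,e_{n-1}$ miss $\Omega$. Therefore
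\begin{align}\label{eq:slice}
\tilde L_sw=-c_sT_{1+2s}w\quad\mbox{on }\{|x_n|\geq1\}.
\end{align}
We use Proposition \ref{prop:key} with $a=1+2s$ and $\sigma=s$.

\emph{Step 1: One box.} Assume \eqref{eq:box}. Take $Q=(-1,1)^{n-1}$, $J_0\subset J$ and $D$ so large that $\Omega\subset Q\times I_0$. By \eqref{eq:slice}, the claim is Proposition \ref{prop:key} with $g=w$ and $R=C\eta^{-1/s}$.

\emph{Step 2: General $W$.} Let $r\in(0,1)$. For $p\in W_r\cap r\Z^n$ and $j\in\{1,\dots,n\}$ let
\begin{align*}
Z_{p,j}:=\{x\in\Omega:\ |x_i-p_i|\leq r/2\mbox{ for all }i\neq j\}.
\end{align*}
There are at most $Cr^{-n}$ such sets. They cover $S(W_{2r})$, because a lattice point nearest to a point of $W_{2r}$ lies in $W_r$.

Consider a non-empty one, say with $j=n$. Put $Q=p'+(-r,r)^{n-1}$ and $x_0=p_n$. Then $Q\times J_0\subset W$ and $Q$ meets $(-1,1)^{n-1}$. Hence $J_0$ is disjoint from $(-1,1)$, and $(-1,1)\subset I_0$ for some $D$ depending only on $W$. Choose $\chi=\chi(x')\in C_c^\infty(Q)$ with $\chi=1$ on $Z_{p,n}$, $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/r$. Multiplication by $\chi$ commutes with $T_a$. By interpolation and \eqref{eq:dualnorm}, it has norm at most $C/r$ on $H^s(\R^n)$ and on $H^{-s}(Q\times J_0)$. We apply Proposition \ref{prop:key} to $g=\chi w$, use \eqref{eq:slice} and sum over $(p,j)$:
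\begin{align*}
\|w\|_{L^2(S(W_{2r}))}\leq Cr^{-n-6}\big(e^{3R}\|\tilde L_sw\|_{H^{-s}(W)}+R^{-s}\|w\|_{H^s}\big).
\end{align*}
On the rest of $\Omega$, H\"older's inequality, \eqref{eq:geom} and the embedding $H^s\subset L^t$ for some $t>2$ give
\begin{align*}
\|w\|_{L^2(\Omega\setminus S(W_{2r}))}\leq Cr^\theta\|w\|_{H^s},\qquad\theta=\kappa\big(\tfrac12-\tfrac1t\big).
\end{align*}
The claim follows on taking $R=r^{-(n+6+\theta)/s}$ and $r$ a small multiple of $\eta^{1/\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Runge}]
We may assume that $v\neq0$ and $\epsilon<1$, since otherwise $f_\epsilon=0$ suffices.

\emph{Step 1: The dual inequality.} Let $A\geq0$ be the self-adjoint operator on $L^2(\Omega)$ defined by the closed form $\langle\tilde L_su,\overline u\rangle$ on $H^s_{\overline\Omega}$. Let $v_\epsilon:=\mathbf 1_{[0,\epsilon^{-2}]}(A)v\in H^s_{\overline\Omega}$. Then $L_sv_\epsilon=Av_\epsilon+qv_\epsilon$ in $\Omega$. Since $\|A^{1/2}v\|_{L^2}\leq C\|v\|_{H^s}$, the spectral theorem gives
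\begin{align*}
\|v-v_\epsilon\|_{L^2}\leq C\epsilon\|v\|_{H^s},\qquad
\|L_sv_\epsilon\|_{L^2(\Omega)}\leq C\min\{\epsilon^{-1}\|v\|_{H^s},\,\epsilon^{-2}\|v\|_{L^2}\}.
\end{align*}
Let $\|h\|_{L^2(\Omega)}=1$ and let $w$ be given by \eqref{eq:dual}. We write $\langle h,v\rangle=\langle h,v-v_\epsilon\rangle+\langle w,L_sv_\epsilon\rangle$ and bound $\|w\|_{L^2}$ by Proposition \ref{prop:ucp} with $\eta=\epsilon^2$. This yields
\begin{align}\label{eq:dualineq}
|\langle h,v\rangle|\leq C\epsilon\|v\|_{H^s}+b\,\|\tilde L_sw\|_{H^{-s}(W)},\qquad b:=Ce^{C\epsilon^{-2\nu}}\|v\|_{L^2}.
\end{align}

\emph{Step 2: Projection.} Let $u_0$ be the point nearest to $v$ in the $L^2(\Omega)$-closure of the convex set
\begin{align*}
\mathcal K:=\{P_qf|_\Omega:\ f\in C_c^\infty(W),\ \|f\|_{H^s}\leq b\}.
\end{align*}
If $u_0\neq v$, take $h=\overline{(v-u_0)}/\|v-u_0\|_{L^2}$. By the characterisation of the nearest point, \eqref{eq:adjoint} and \eqref{eq:dualnorm},
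\begin{align*}
\re\langle h,u_0\rangle=\sup_{u\in\mathcal K}\re\langle h,u\rangle=b\,\|\tilde L_sw\|_{H^{-s}(W)}.
\end{align*}
Hence \eqref{eq:dualineq} gives $\|v-u_0\|_{L^2}=\re\langle h,v-u_0\rangle\leq C\epsilon\|v\|_{H^s}$. In either case some element of $\mathcal K$ lies within $2C\epsilon\|v\|_{H^s}$ of $v$. Replacing $\epsilon$ by $\epsilon/(2C)$ proves the theorem with $\mu=2\nu$.
\end{proof}

\section{The Geometric Condition}
\label{sec:geom}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
(i) Choose a non-zero $w\in C_c^\infty(\Omega\setminus\overline{S(W)})$. It vanishes on every coordinate line which meets $W$, so $\tilde L_sw=0$ on $W$. The function $h=L_sw|_\Omega\in L^2(\Omega)$ is non-zero, because zero is not an eigenvalue. By \eqref{eq:adjoint}, $\langle h,P_qf\rangle=0$ for all $f\in C_c^\infty(W)$. Thus any $v\in C_c^\infty(\Omega)$ with $\langle h,v\rangle\neq0$ has the stated property.

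(ii) We may assume that $n\geq2$ and that $r$ is small. A bounded domain with the cone property, and in particular a bounded Lipschitz domain, is a finite union of domains each of which is star-shaped with respect to a ball \cite[Section 1.1.9]{M11}. Let $U$ be one of these, with ball $B_\rho(p)$, and let $t=2\sqrt n\,r/\rho<1$. Then $(1-t)\overline U+tB_\rho(p)\subset U$, and so $(1-t)\overline U+tp\subset W_r$.

Let $\pi_j:\R^n\to\R^{n-1}$ delete the $j$-th coordinate, and put $K=\pi_j(\overline U)$ and $K'=(1-t)K+t\pi_j(p)$. Then
\begin{align*}
K'\subset K\cap\pi_j(W_r),\qquad|K\setminus K'|=\big(1-(1-t)^{n-1}\big)|K|\leq Cr.
\end{align*}
As $U$ and $j$ vary, the finitely many closed sets $\pi_j^{-1}(K)$ cover $S(W)$, and hence $\Omega$. Therefore $\Omega\setminus S(W_r)$ is covered by the sets $\Omega\cap\pi_j^{-1}(K\setminus K')$, each of which has measure at most $Cr$.
\end{proof}

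\begin{rmk}\label{rmk:cusp}
For irregular $W$ some quantitative assumption is needed. Let $n=2$ and
\begin{align*}
W=\{|x_1|<1,\ 2<x_2<2+\phi(x_1)\}
\end{align*}
with a continuous function $\phi:(-1,1)\to(0,1)$, so that $S(W)=\Omega$. Fix intervals $I_k\subset(0,1)$ with disjoint closures which accumulate only at $1$. Choose $w_k\in C_c^\infty(I_k\times(-1,1))$ such that $h_k=L_sw_k|_\Omega$ has norm one in $L^2(\Omega)$, and choose $v_k\in C_c^\infty(\Omega)$ with $\|v_k\|_{H^s}=1$ and $2\epsilon_k:=|\langle h_k,v_k\rangle|>0$. If $\|P_qf-v_k\|_{L^2(\Omega)}\leq\epsilon_k$, then by \eqref{eq:adjoint} and \eqref{eq:slice}
\begin{align*}
\epsilon_k\leq\|\tilde L_sw_k\|_{L^2(W)}\|f\|_{L^2}\leq C_k\big(\sup\nolimits_{I_k}\phi\big)^{1/2}\|f\|_{L^2},
\end{align*}
where $\epsilon_k\leq\frac12$ and $C_k$ do not depend on $\phi$. If $\phi$ is small enough on each $I_k$, this forces $\|f\|_{L^2}>k\exp(k\epsilon_k^{-k})$ for all $k$. The conclusion of Theorem \ref{thm:Runge} then fails for every choice of $C$ and $\mu$.
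\end{rmk}

\begin{thebibliography}{CGFR22}

\bibitem[APS16]{APS16}
R.~Alaifari, L.~B. Pierce and S.~Steinerberger.
Lower bounds for the truncated Hilbert transform.
\emph{Rev. Mat. Iberoam.} 32 (2016), 23--56.

\bibitem[BS26]{BS26}
D.~Berger and R.~L. Schilling.
On the unique continuation principle for a class of translation invariant nonlocal operators.
arXiv:2604.02357, 2026.

\bibitem[CGFR22]{CGFR22}
G.~Covi, M.~\'A. Garc\'ia-Ferrero and A.~R\"uland.
On the Calder\'on problem for nonlocal Schr\"odinger equations with homogeneous, directionally antilocal principal symbols.
\emph{J. Differential Equations} 341 (2022), 79--149.

\bibitem[DSV17]{DSV17}
S.~Dipierro, O.~Savin and E.~Valdinoci.
All functions are locally $s$-harmonic up to a small error.
\emph{J. Eur. Math. Soc.} 19 (2017), 957--966.

\bibitem[DSV19]{DSV19}
S.~Dipierro, O.~Savin and E.~Valdinoci.
Local approximation of arbitrary functions by solutions of nonlocal equations.
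\emph{J. Geom. Anal.} 29 (2019), 1428--1455.

\bibitem[FL10]{FL10}
R.~L. Frank and E.~H. Lieb.
Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality.
\emph{Calc. Var. Partial Differential Equations} 39 (2010), 85--99.

\bibitem[GFR20]{GFR20}
M.~\'A. Garc\'ia-Ferrero and A.~R\"uland.
On two methods for quantitative unique continuation results for some nonlocal operators.
\emph{Comm. Partial Differential Equations} 45 (2020), 1512--1560.
Numbering and comments refer to the version arXiv:2003.06402.

\bibitem[GSU20]{GSU20}
T.~Ghosh, M.~Salo and G.~Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
\emph{Anal. PDE} 13 (2020), 455--475.

\bibitem[Gru26]{G26}
F.~Grube.
A strong-type unique continuation principle for the fractional $p$-Laplacian.
arXiv:2604.18571, 2026.

\bibitem[IM20]{IM20}
J.~Ilmavirta and K.~M\"onkk\"onen.
Unique continuation of the normal operator of the X-ray transform and applications in geophysics.
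\emph{Inverse Problems} 36 (2020), 045014.

\bibitem[Kry19]{K19}
N.~V. Krylov.
On the paper ``All functions are locally $s$-harmonic up to a small error'' by Dipierro, Savin, and Valdinoci.
\emph{J. Funct. Anal.} 277 (2019), 2728--2733.

\bibitem[Maz11]{M11}
V.~Maz'ya.
\emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}.
Second edition, Springer, 2011.

\bibitem[Rie38]{R38}
M.~Riesz.
Int\'egrales de Riemann--Liouville et potentiels.
\emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\bibitem[R\"ul19]{Rue19}
A.~R\"uland.
Quantitative invertibility and approximation for the truncated Hilbert and Riesz transforms.
\emph{Rev. Mat. Iberoam.} 35 (2019), 1997--2024.

\bibitem[RS20]{RS20}
A.~R\"uland and M.~Salo.
The fractional Calder\'on problem: low regularity and stability.
\emph{Nonlinear Anal.} 193 (2020), 111529.

\bibitem[Tal87]{T87}
G.~Talenti.
Recovering a function from a finite number of moments.
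\emph{Inverse Problems} 3 (1987), 501--517.

\end{thebibliography}

\end{document}
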